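\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}
\newtheorem{nota}[theo]{Notation}
\DeclareMathOperator{\dv}{div}
\def\xR{\mathbf{R}}
\def\eps{\varepsilon}
\def\mez{\frac12}
\def\tdm{\frac32}
\def\cB{\mathcal{B}}
\def\cE{\mathcal{E}}
\def\cH{\mathcal{H}}
\def\cM{\mathcal{M}}
\def\cN{\mathcal{N}}
\def\cP{\mathcal{P}}
\def\cR{\mathcal{R}}
\def\cS{\mathcal{S}}
\def\ue{\underline{\eta}}
\def\wt{\widetilde}
\def\les{\lesssim}
\numberwithin{equation}{section}

\title{Optimal weights in the pseudo-local property of gravity water waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

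\begin{document}

\begin{abstract}
Nguyen proved that the flow of finite depth gravity water waves satisfies a contraction estimate in uniformly local Sobolev spaces with polynomial weights, and asked about exponential weights. We determine all the weights $w$, with $\log w$ Lipschitz, for which the estimate holds around a given solution: they are those for which the harmonic extension of $1/w$ into the fluid is $O(1/w)$ near the free surface. If the depth is at most $H$, every exponential rate below $\pi/(2H)$ is allowed, and over a flat bottom the rate $\pi/(2H)$ is not. The influence of the data at distance $R$ is at most $\exp(-\frac{\pi R}{2H}+O(R^{1/3}))$, where both the constant $\frac{\pi}{2H}$ and the power $\frac13$ are optimal. The results hold in any dimension, for large solutions and merely continuous bottoms.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The problem}
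Let $d\ge1$, $g>0$, and let $\eta_*$ be a bounded continuous function on $\xR^d$. At time $t$, an ideal fluid in potential flow fills the region $\Omega_{\eta(t)}$, where
\[
\Omega_\eta=\{(x,y)\in\xR^d\times\xR:\ \eta_*(x)<y<\eta(x)\}.
\]
We write $\cE_\eta f$ for the harmonic function in $\Omega_\eta$ which equals $f$ on $\{y=\eta\}$ and satisfies the Neumann condition on the bottom (see \S\ref{s:agmon}). The velocity is $v=\nabla_{x,y}\phi$ with $\phi=\cE_\eta\psi$. Its trace on the surface is denoted by $(V,B)$, so that $\nabla\psi=V+B\nabla\eta$, and the Dirichlet--Neumann operator is $G(\eta)\psi=B-V\cdot\nabla\eta$. The motion is governed by the Zakharov/Craig--Sulem system
\begin{equation}\label{ww}
\left\{
\begin{aligned}
\partial_t\eta&=G(\eta)\psi,\\
\partial_t\psi&=-g\eta-\mez|\nabla\psi|^2+\mez\frac{(\nabla\eta\cdot\nabla\psi+G(\eta)\psi)^2}{1+|\nabla\eta|^2}.
\end{aligned}
\right.
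\end{equation}
The pressure and the Taylor coefficient are
\begin{equation}\label{pressure}
P=\cE_\eta\Big(g\eta+\mez|V|^2+\mez B^2\Big)-gy-\mez|v|^2,\qquad a=-\partial_yP|_{y=\eta}.
\end{equation}

For the Cauchy problem in Sobolev spaces we refer to Wu \cite{Wu}, Lannes \cite{Lannes} and Alazard--Burq--Zuily \cite{ABZ1}. Unweighted difference estimates at lower regularity, in other geometries, can be found in \cite{IPTT,IPT}. Data which do not decay were treated in \cite{ABZ2}, in the uniformly local spaces of Kato. In that setting Nguyen \cite{Nguyen} showed that \eqref{ww}, although nonlocal, is \emph{pseudo-local}: the difference of two solutions obeys a Lipschitz estimate with any polynomial weight. Hence a change of the data at distance $R$ has an effect $O(R^{-N})$ for every $N$.

Nguyen asked whether exponential weights are allowed. He bounded $G(\eta)$ with exponential weights of a small, non-explicit rate, but his weighted paradifferential calculus is limited to polynomial ones. He also asked for a formulation in terms of $\nabla\psi$. Over a flat bottom, exponential decay of $G(\eta)\psi$ was proved by Ming--Rousset--Tzvetkov \cite{MRT}, and exponential weights appear in the linear stability theory of solitary waves \cite{PS}. We know of no exponentially weighted contraction estimate for \eqref{ww}. In this paper we find the exact class of weights for which the estimate holds.

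\subsection{Main results}
Fix $s>1+\frac d2$. Let $\cB_r(x)$ be the open ball of center $x$ and radius $r$ in $\xR^d$, and $\cB_r=\cB_r(0)$. The norm of $H^\sigma_{ul}$ is $\sup_x\|\cdot\|_{H^\sigma(\cB_1(x))}$. The unknown $U=(\eta,\psi,B,V)$ is measured in
\[
\cH^\sigma=H^{\sigma+\mez}\times H^{\sigma+\mez}\times H^\sigma\times H^\sigma .
\]
For an interval $I$, we denote by $\cP_{I}(h,c,M)$ the set of solutions $U\in C^0(I,\cH^{s-1}_{ul})$ of \eqref{ww} such that
\[
\|U(t)\|_{\cH^s_{ul}}\le M,\qquad \eta(t)-\eta_*\ge h>0,\qquad a(t)\ge c>0\qquad (t\in I).
\]
We use the following results of \cite{ABZ2} (the main theorem, Section 4 and Theorem 3.11; for the uniform bound in (i) see also \cite[\S4.2]{Nguyen}). Paradifferential operators $T_p$ are recalled in the Appendix.

\begin{theo}[\cite{ABZ2}]\label{ABZ}
$(i)$ If $\|U^0\|_{\cH^s_{ul}}\le M_0$, $\eta^0-\eta_*\ge2h$ and $a^0\ge2c$, then $U^0$ is the datum of a solution in $\cP_{[0,T]}(h,c,M)$, where $T>0$ and $M$ depend on $U^0$ only through $M_0,h,c$.

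$(ii)$ If $U\in\cP_I(h,c,M)$ and $D=\partial_t+V\cdot\nabla$, then $DB=a-g$ and $DV=-a\nabla\eta$. Moreover, at each time and for $0\le\sigma\le s-\mez$,
\[
\|a\|_{H^{s-\mez}_{ul}}+\|Da\|_{L^\infty}\le C,\qquad
\|G(\eta)f-T_\lambda f\|_{H^\sigma_{ul}}\le C\|f\|_{H^{\sigma+\mez}_{ul}},
\]
where $\lambda=\big((1+|\nabla\eta|^2)|\xi|^2-(\nabla\eta\cdot\xi)^2\big)^{1/2}$ and $C$ depends on $U$ only through $h,M$.
\end{theo}

A \emph{weight} is a function $w:\xR^d\to(0,\infty)$ such that $\log w$ is Lipschitz. We set
\[
\|U\|_w=\sup_{x\in\xR^d}w(x)\|U\|_{\cH^{s-1}(\cB_1(x))}.
\]
For the weights of \cite{Nguyen}, which satisfy $\nabla\log w\in C^\infty_b$, this norm is equivalent to $\|wU\|_{\cH^{s-1}_{ul}}$.

\begin{defi}
Let $T>0$ and $U_2\in\cP_{[0,T]}(h,c,M)$. A weight $w$ is \emph{admissible at $U_2$} if for all $h',c',M'>0$ there is a constant $K$ such that
\begin{equation}\label{contraction}
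\|(U_1-U_2)(t)\|_w\le K\|(U_1-U_2)(t')\|_w
\end{equation}
for every interval $I\subset[0,T]$, every $U_1\in\cP_I(h',c',M')$ and all $t,t'\in I$.
\end{defi}

The main theorem of \cite{Nguyen} says that smooth weights with $w(x)\le C\langle x-x'\rangle^N w(x')$ are admissible. Our main result is the following characterization, in which $\cE_\eta(1/w)$ stands for $\sup_n\cE_\eta\min(1/w,n)$.

\begin{theo}\label{main}
A weight $w$ is admissible at $U_2\in\cP_{[0,T]}(h,c,M)$ if and only if there is a constant $\Lambda$ such that, for all $t\in[0,T]$,
\begin{equation}\label{criterion}
\cE_{\eta_2(t)}\Big(\frac1w\Big)(x,y)\le\frac{\Lambda}{w(x)}\qquad\text{whenever}\quad\eta_2(t,x)-\frac h2<y<\eta_2(t,x).
\end{equation}
\end{theo}

The next theorem gives an explicit sufficient condition, with quantitative bounds. From now on, $C$ denotes positive constants depending only on $d,s,g,h,c,M$ and $\|\eta_*\|_{L^\infty}$. In particular they do not depend on $T$.

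\begin{theo}\label{expo}
Let $U_1,U_2\in\cP_{[0,T]}(h,c,M)$ and $0<\eps<1$. Let $w$ be a weight such that, for all $t$ and almost all $x$,
\begin{equation}\label{gap}
|\nabla\log w(x)|\,\big(\eta_2(t,x)-\eta_*(x)\big)\le(1-\eps)\frac\pi2 .
\end{equation}
Then for $0\le t\le T$,
\[
\|(U_1-U_2)(t)\|_w\le C\eps^{-3-\frac d2}e^{Ct/\sqrt\eps}\,\|(U_1-U_2)(0)\|_w .
\]
\end{theo}

\begin{coro}\label{coro}
$(i)$ Assume that $\eta_2-\eta_*\le H$ and that $w(x)\le C_0e^{\varrho|x-x'|}w(x')$ for all $x,x'$, with $0\le\varrho<\frac\pi{2H}$. Then $w$ is admissible at $U_2$. Moreover, \eqref{contraction} remains true if on both sides $\psi_1-\psi_2$ is replaced by $\nabla(\psi_1-\psi_2)$, measured in $H^{s-\tdm}$.

$(ii)$ If $\eta_*\equiv-H$ and $\varrho\in\xR$, then $e^{\varrho\langle x\rangle}$ is admissible at $U_2=0$ if and only if $|\varrho|<\frac\pi{2H}$.
\end{coro}

Finally, we obtain the sharp form of the pseudo-local property.

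\begin{theo}\label{tails}
$(i)$ Let $U_1,U_2\in\cP_{[0,T]}(h,c,M)$ with $\eta_2-\eta_*\le H$. Suppose that $(\eta_1,\psi_1)=(\eta_2,\psi_2)$ at $t=0$ on $\cB_{R+1}(x_0)$, where $R\ge1$. Then for $0\le t\le T$,
\[
\|(U_1-U_2)(t)\|_{\cH^{s-1}(\cB_1(x_0))}\le CR^{3+\frac d2}\,e^{-\frac{\pi R}{2H}+Ct^{2/3}R^{1/3}+Ct}\,\|(U_1-U_2)(0)\|_{\cH^{s-1}_{ul}} .
\]

$(ii)$ Let $\eta_*\equiv-H$. Let $U\in\cP_{[0,T]}(h,c,M)$ have data $\eta(0)=0$ and $\psi(0)=\psi_0\in C_0^\infty(\xR^d)$, with $\psi_0\ge0$ and $\psi_0\not\equiv0$. Then for every $t\in(0,T]$,
\[
\limsup_{|x|\to\infty}\ |x|^{-\frac13}\log\Big(e^{\frac{\pi|x|}{2H}}\big(|\eta(t,x)|+|\psi(t,x)|\big)\Big)\ge3\Big(\frac{\pi gt^2}{8H^2}\Big)^{\frac13}.
\]
\end{theo}

\begin{rema}
Solutions as in $(ii)$ exist by Theorem \ref{ABZ}, for instance when $\psi_0$ is small, since $a(0)$ is then close to $g$. For them, $(i)$ bounds the same upper limit by $Ct^{2/3}$. Thus both $\frac{\pi R}{2H}$ and the order of the correction $t^{2/3}R^{1/3}$ are optimal. We do not determine the best constant in front of the correction. We also keep the class of solutions of \cite{ABZ2,Nguyen}, in which each $\psi_j$ is bounded.
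\end{rema}

\subsection{Interpretation of the results}
1. Theorem \ref{main} says that the nonlinear flow is exactly as local as the Laplace equation in the fluid domain. The condition involves only the reference solution $U_2$, however large $U_1-U_2$ may be. Taking $U_2=0$ above a bottom with $-H\le\eta_*\le-h$, we see that any solution keeps an exponential decay of rate less than $\frac\pi{2H}$ for as long as it stays in one of the classes $\cP$.

2. The exponents can be read on the system linearized at rest over a flat bottom. For $0<\kappa<\frac\pi{2H}$ it has the solution
\[
\eta=e^{\kappa x_1}\cosh(\omega t),\qquad\omega^2=g\kappa\tan(\kappa H).
\]
When $\kappa=(1-\eps)\frac\pi{2H}$, the growth rate $\omega$ is of order $\eps^{-1/2}$, as in Theorem \ref{expo}. Minimizing $\eps R+t\eps^{-1/2}$ over $\eps$ produces $t^{2/3}R^{1/3}$.

3. Since $C$ is independent of $T$, Theorem \ref{tails} $(i)$ is a finite speed of propagation up to exponential tails: the bound is exponentially small in $R$ as soon as $R/t$ exceeds a fixed constant.

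\subsection{Plan of the proof}
We never commute a weight with a paradifferential operator, and we do not use the results of \cite{Nguyen} on weighted spaces. In Section \ref{s:local} we prove an energy inequality for $U_1-U_2$ on a ball of fixed size. The rest of the fluid enters it through one quantity only, the size of $\phi_1-\phi_2$ beneath that ball. In Section \ref{s:harm} this quantity is bounded by the maximum principle and by an estimate of Agmon type \cite{Agmon}. The two are combined in Section \ref{s:proofs}.

Several tools are borrowed. The unknowns $V+B\nabla\eta$, $\nabla\eta$ and their symmetrization come from \cite[Section 5]{ABZ1}. The good unknown is due to Alinhac \cite{Alinhac}, and the regularizing change of variables to Lannes \cite{Lannes}. Two solutions are compared on the intersection of their domains in \cite{IPTT}. Lemma \ref{agmon} is a sharp form of an argument in \cite[Section 3]{ABZ2}. The testing against harmonic exponentials in \S\ref{s:lower} is in the spirit of \cite{AFM}.

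\section{A weighted description for the harmonic extension}\label{s:harm}

\begin{nota}
Unless otherwise stated, $U_1,U_2\in\cP_{[0,T]}(h,c,M)$, $\zeta_j=\nabla\eta_j$ and $D_j=\partial_t+V_j\cdot\nabla$. Letters without index denote differences: $\eta=\eta_1-\eta_2$, and likewise $\psi,B,V,\zeta$. We set
\[
\ue=\min(\eta_1,\eta_2),\qquad\phi=\phi_1-\phi_2\ \text{ in }\Omega_{\ue},\qquad u=\psi-B_2\eta .
\]
We write $X\les Y$ for $X\le CY$. When a weight is present, $C$ may also depend on an upper bound for $\|\nabla\log w\|_{L^\infty}$; under \eqref{gap} such a bound is $\frac\pi{2h}$. We fix $\vartheta\in C_0^\infty(\cB_1)$ with $\vartheta\ge0$ and $\int\vartheta=1$.
\end{nota}

\subsection{Definition and weighted estimate}\label{s:agmon}
Let $\beta\in W^{1,\infty}(\xR^d)$ with $\inf(\beta-\eta_*)>0$. A \emph{solution in $\Omega_\beta$} is a function $\Theta$, bounded in $H^1(\Omega_\beta\cap\{|x-x_0|<1\})$ uniformly in $x_0$, such that $\int\nabla_{x,y}\Theta\cdot\nabla_{x,y}\xi=0$ for all $\xi\in H^1(\Omega_\beta)$ with bounded support and zero trace on $\{y=\beta\}$. For $f\in H^{1/2}_{ul}$ there is a unique solution $\cE_\beta f$ with trace $f$ \cite[Proposition 3.3]{ABZ2}. Extending test functions by zero, we see that a solution restricts to a solution under any lower Lipschitz graph. In particular $\phi$ is a solution in $\Omega_{\ue}$.

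\begin{lemm}\label{agmon}
$(i)$ A solution in $\Omega_\beta$ with nonpositive trace is nonpositive.

$(ii)$ If $0<\eps<1$, $|\nabla\log w|(\beta-\eta_*)\le(1-\eps)\frac\pi2$ and $f\in W^{1,\infty}(\xR^d)$, then
\[
\big\|\nabla_{x,y}\big(w(\cE_\beta f-f)\big)\big\|_{L^2(\Omega_\beta)}\le\frac2\eps\|w\nabla f\|_{L^2(\Omega_\beta)} .
\]
\end{lemm}

\begin{proof}
Let $w$ be as in $(ii)$ and assume first that it decays exponentially. Let $\Theta$ be uniformly locally in $H^1$ with zero trace, and $Z=w\Theta$. A function on an interval of length $l$ which vanishes at one end satisfies $\|Z\|_{L^2}\le\frac{2l}\pi\|Z'\|_{L^2}$. Applying this on vertical lines gives $\|Z\nabla\log w\|_{L^2}\le(1-\eps)\|\partial_yZ\|_{L^2}$, whence
\begin{equation}\label{coercive}
\int_{\Omega_\beta}\nabla_{x,y}\Theta\cdot\nabla_{x,y}(w^2\Theta)=\|\nabla_{x,y}Z\|_{L^2}^2-\|Z\nabla\log w\|_{L^2}^2\ge\eps\|\nabla_{x,y}Z\|_{L^2}^2 .
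\end{equation}
By the decay of $w$, we may use $w^2\Theta$ as a test function. For $(i)$, take for $\Theta$ the positive part of the solution and $w=e^{-\delta|x|}$ with $\delta$ small. The left side of \eqref{coercive} then vanishes. For $(ii)$, take $\Theta=\cE_\beta f-f$. The left side then equals
\[
-\int w\nabla f\cdot(\nabla Z+Z\nabla\log w)\le2\|w\nabla f\|_{L^2}\|\nabla_{x,y}Z\|_{L^2}.
\]
For a general $w$, apply the result to $\min(w,ne^{-\delta|x|})$ with $\delta$ small and let $n\to\infty$.
\end{proof}

\subsection{Straightening the boundary and elliptic regularity}\label{s:flat}
This subsection concerns a fixed time, and uses only the bounds $\|U_j\|_{\cH^s_{ul}}\le M$ and $\eta_j-\eta_*\ge h$. For $-\frac h2\le z\le0$ put
\[
\rho_j(x,z)=z+\int\vartheta(x')\eta_j(x+\delta_0zx')\,dx',\qquad\rho=\rho_1-\rho_2 ,
\]
where $\delta_0\le1/h$ is so small that $\mez\le\partial_z\rho_j\le\tdm$. Then $\eta_j-\frac34h\le\rho_j\le\eta_j$. For $r\le10$ let $S_r=\cB_r\times(-\frac{rh}{20},0)$. Since $\int|\partial_z^k(\hat\vartheta(\delta_0z\xi))|^2dz\les\langle\xi\rangle^{2k-1}$, Plancherel's formula and interpolation give
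\begin{equation}\label{rho}
\|\rho_j\|_{H^{s+1}(S_{10})}\les1,\qquad\|\rho\|_{H^s(S_6)}\les\|\eta\|_{H^{s-\mez}(\cB_7)} .
\end{equation}
For a function $f_j$ on $\Omega_{\eta_j}$ set $\wt f_j(x,z)=f_j(x,\rho_j(x,z))$. The gradient $\nabla_{x,y}$ becomes $\nabla^j=(\nabla_x-\frac{\nabla_x\rho_j}{\partial_z\rho_j}\partial_z,\frac1{\partial_z\rho_j}\partial_z)$. Define the matrices
\[
J_j=\begin{pmatrix}\partial_z\rho_j\,\mathrm{Id}&0\\-\nabla_x\rho_j^T&1\end{pmatrix},\qquad A_j=\frac{J_jJ_j^T}{\partial_z\rho_j},\qquad\text{so that}\quad A_j\nabla_{x,z}=J_j\nabla^j .
\]
Divergence free fields satisfy $\dv_{x,z}(J_j\wt X_j)=0$, and harmonic functions satisfy $\dv_{x,z}(A_j\nabla_{x,z}\wt f_j)=0$. Moreover
\begin{equation}\label{conormal}
\cN_jf_j:=(\partial_yf_j-\zeta_j\cdot\nabla_xf_j)|_{y=\eta_j}=e_z\cdot A_j\nabla_{x,z}\wt f_j|_{z=0}.
\end{equation}
In the strip, multiplication by $H^\mu$ preserves $H^\sigma$ if $\mu>\frac{d+1}2$ and $0\le\sigma\le\mu$. This applies to $\mu=s$ and to $\mu=s-\mez$. So $A_j$ is uniformly elliptic and bounded in $H^s(S_{10})$, and $\|A_1-A_2\|_{H^{s-1}(S_6)}\les\|\rho\|_{H^s(S_6)}$. The next lemma is classical.

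\begin{lemm}\label{elliptic}
Fix $0<r<r'\le10$ and $0\le\sigma\le s$. If $\theta\in H^1(S_{r'})$ solves $\dv_{x,z}(A_j\nabla_{x,z}\theta)=f+\dv_{x,z}F$, then
\[
\|\theta\|_{H^{\sigma+1}(S_r)}\les\|\theta|_{z=0}\|_{H^{\sigma+\mez}(\cB_{r'})}+\|f\|_{H^{(\sigma-1)_+}(S_{r'})}+\|F\|_{H^\sigma(S_{r'})}+\|\theta\|_{L^2(S_{r'})}.
\]
\end{lemm}

\begin{proof}
Subtracting an extension of the trace and writing $f$ as a divergence, we may assume that the trace and $f$ vanish. The case $\sigma=0$ is Caccioppoli's inequality. Let $\mathcal O$ be a ball, or a smooth bounded subdomain of $\{z<0\}$ whose boundary contains a neighborhood of $0$ in $\{z=0\}$. For constant coefficients, the Dirichlet problem in $\mathcal O$ defines a map $F\mapsto\nabla_{x,z}\theta$ which is bounded on $H^\sigma(\mathcal O)$ for all $\sigma\ge0$. As $s>\frac{d+1}2$, we have $\|A_j(X_0+\delta\,\cdot)-A_j(X_0)\|_{H^s(\mathcal O)}\les\delta^\gamma$ for some $\gamma>0$. By a Neumann series, the same boundedness holds for $A_j$ on $X_0+\delta\mathcal O$, with $\delta$ small and fixed and $0\le\sigma\le s$. For a cut-off $\chi$, the function $\chi\theta$ solves the equation with right side
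\begin{equation}\label{cutoff}
\dv_{x,z}(\chi F+\theta A_j\nabla_{x,z}\chi)+\nabla_{x,z}\chi\cdot(A_j\nabla_{x,z}\theta-F).
\end{equation}
A finite covering therefore reduces the estimate for $\sigma$ to the estimate for $(\sigma-1)_+$ on a larger cylinder, and we conclude by induction.
\end{proof}

We apply the lemma to $\wt\phi_j$ with $\sigma=s$. We then apply it with $\sigma=s-\mez$ to the components of $\wt v_j=\nabla^j\wt\phi_j$, whose trace is $(V_j,B_j)$. This gives
\begin{equation}\label{background}
\|\wt\phi_j\|_{H^{s+1}(S_8)}+\|\wt v_j\|_{H^{s+\mez}(S_8)}\les1,
\end{equation}
and the same holds around any point of $\xR^d$. Since $\eta_*\le\ue-h$ and $\ue$ is Lipschitz, the set
\[
\Omega_j'=\{\ue-\tfrac34h\le y\le\eta_j\}
\]
is at distance at least $1/C$ from the bottom. Sobolev embedding near the surface and interior estimates below it give, for some $\gamma>0$,
\begin{equation}\label{holder}
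\|\phi_j\|_{C^{1+\gamma}(\Omega'_j)}+\|v_j\|_{C^{1+\gamma}(\Omega'_j)}\les1,\qquad\|\cE_{\eta_j}f\|_{C^{1+\gamma}(\Omega_j')}\les\|f\|_{H^s_{ul}} .
\end{equation}
By Taylor's formula, $\phi(x,\ue)$ equals $\psi-B_2\eta+O(\eta^2)$ where $\eta\le0$, and $\psi-B_1\eta+O(\eta^2)$ where $\eta\ge0$. Hence
\begin{equation}\label{trace}
|\phi(x,\ue(x))-u(x)|\les|\eta(x)|\big(|\eta(x)|+|B(x)|\big).
\end{equation}

\subsection{A weighted estimate for $\phi$}
For bounded measurable $m\ge0$ define
\[
\cM_tm(x)=\sup\Big\{\cE_{\eta_2(t)}(\vartheta*m)(x,y):\ \eta_2(t,x)-\frac h2<y<\eta_2(t,x)\Big\}.
\]
By Lemma \ref{agmon} $(i)$, $\cM_t$ is monotone and subadditive, with norm $1$ on $L^\infty$. For $2\le p\le\infty$, let $\Lambda_p(w)$ be the least $\Lambda\in[1,\infty]$ such that $\|w\cM_tm\|_{L^p}\le\Lambda\|wm\|_{L^p}$ for all $t\in[0,T]$ and all such $m$.

\begin{lemm}\label{Lambda}
$(i)$ We have $\Lambda_{2p}(\sqrt w)^2\le\Lambda_p(w)$.

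$(ii)$ Condition \eqref{criterion} implies $\Lambda_\infty(w)\les\Lambda$.

$(iii)$ Condition \eqref{gap} implies $\Lambda_2(w)\les1/\eps$.
\end{lemm}

\begin{proof}
The map $m\mapsto\cE_{\eta_2}(\vartheta*m)(x,y)$ is linear, positive and sends $1$ to $1$. So $(\cM_tm)^2\le\cM_t(m^2)$, which gives $(i)$. If $wm\le1$, then $\vartheta*m\les\min(1/w,n)$ for large $n$, which gives $(ii)$. For $(iii)$, let $f=\vartheta*m$ and $Z=w(\cE_{\eta_2}f-f)$. Then $w\cM_tm\le wf+\sup_y|Z|$ and $\sup_y|Z|^2\les\int|\partial_yZ|^2dy$. Since $\|wf\|_{L^2}+\|w\nabla f\|_{L^2}\les\|wm\|_{L^2}$, Lemma \ref{agmon} $(ii)$ concludes.
\end{proof}

\begin{lemm}\label{compare}
At a fixed time $t$, set
\[
\Phi(x)=\sup_{\ue(x)-\frac34h\le y\le\ue(x)}|\phi(x,y)|,\qquad m(x)=\sup_{x'\in\cB_2(x)}|\phi(x',\ue(x'))| .
\]
Then $\Phi\les\cM_tm$.
\end{lemm}

\begin{proof}
Let $\Theta=\cE_{\eta_2}(\vartheta*m)$ and $x_0\in\xR^d$. Take $\chi_0\in C_0^\infty(\cB_1)$ with $0\le\chi_0\le1=\chi_0(0)$, and let $\Theta_0=\cE_{\eta_2}\chi_0(\cdot-x_0)\ge0$. Since $\vartheta*m\ge|\phi(x_0,\ue(x_0))|$ on $\cB_1(x_0)$, we have $\Theta\ge|\phi(x_0,\ue(x_0))|\Theta_0$. By \eqref{holder}, $\Theta_0\ge\mez$ on a vertical segment of fixed length below $(x_0,\eta_2(x_0))$. Harnack's inequality along the vertical then gives $\Theta_0(x_0,\ue(x_0))\ge1/C$.

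Thus $|\phi|\les\Theta$ on $\{y=\ue\}$, and hence in $\Omega_{\ue}$ by Lemma \ref{agmon} $(i)$. Finally, $\Theta(x,y)\les\cM_tm(x)$ on $\Omega_2'$: by definition if $y\ge\eta_2(x)-\frac h2$, and by Harnack's inequality otherwise.
\end{proof}

The necessity of \eqref{criterion} will rest on the following form of Hopf's lemma.

\begin{lemm}\label{hopf}
Let $\|\nabla\beta\|_{L^\infty}\les1$. Let $\Theta\ge0$ be harmonic in $\{\beta-\frac34h<y<\beta\}$ and $C^1$ up to $\{y=\beta\}$. There is $R_0\les1$ such that, for all $x_0$ and $\beta(x_0)-\frac h2\le y<\beta(x_0)$,
\[
\Theta(x_0,y)\les\Theta^*:=\sup_{|x-x_0|\le R_0}\big(\Theta+|\nabla_{x,y}\Theta|\big)(x,\beta(x)).
\]
\end{lemm}

\begin{proof}
Let $\ell=y-\beta(x_0)+\frac23h-b|x-x_0|^2$ with $b=1+3\|\nabla\beta\|_{L^\infty}^2/h$. The set $\mathcal O=\{\ell>0,\ y<\beta\}$ has its closure in $\{y>\beta-\frac34h,\ |x-x_0|\le R_0\}$ for some $R_0\les1$. As $|\nabla_{x,y}\ell|\ge1$ and $\ell\les1$ in $\mathcal O$, we have $\Delta_{x,y}(\ell^k)\ge\ell^{k-2}$ there for a large fixed $k$. Green's formula in $\mathcal O$ gives $\int_{\mathcal O}\Theta\,\ell^{k-2}\les\Theta^*$. The function $(\Theta-\Theta^*)_+$, extended by zero above the graph, is subharmonic in $\{\ell>0\}$. Since $\ell\ge\frac h{12}$ on a ball of fixed radius around $(x_0,y)$, the mean value inequality concludes.
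\end{proof}

\section{Local contraction estimates}\label{s:local}

With $\Phi$ as in Lemma \ref{compare}, define the following functions of $(t,x)$:
\[
N_r=\|U_1-U_2\|_{\cH^{s-1}(\cB_r(x))},\quad
E_r=\|\eta\|_{H^{s-\mez}(\cB_r(x))}+\|u\|_{H^s(\cB_r(x))},\quad
L=\|\Phi\|_{L^2(\cB_7(x))}.
\]
The aim of this section is to prove the following.

\begin{prop}\label{local}
For all $x\in\xR^d$ and $0\le t\le T$,
\[
N_1(t)\les E_7(t)+L(t),\qquad E_1(t)\les E_7(0)+\int_0^t\big(E_7(\tau)+L(\tau)\big)\,d\tau .
\]
\end{prop}

The constants are invariant under horizontal translation, so we take $x=0$.

\subsection{The difference equations}
Let $W=V+\zeta_1B$. From $\nabla\psi_j=V_j+B_j\zeta_j$ we get
\begin{equation}\label{W}
\nabla u=W-\eta\nabla B_2 .
\end{equation}
Since $H^{s-1}$ is an algebra, this shows that $E_r\les N_r\les1$. System \eqref{ww} can be written
\[
D_j\eta_j=B_j,\qquad D_j\psi_j=-g\eta_j+\tfrac12(|V_j|^2+B_j^2).
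\]
The first equation gives $D_j\zeta_j=\nabla B_j-\sum_k\zeta_j^k\nabla V_j^k$, which is bounded in $H^{s-1}_{ul}$. By \eqref{holder}, the Hessian of $\phi_j$ is continuous up to the surface. It is symmetric and traceless, so the chain rule yields
\[
\cN_j(\partial_y\phi_j)=-\dv V_j,\qquad D_j\zeta_j=\cN_j(\nabla_x\phi_j)+\zeta_j\,\cN_j(\partial_y\phi_j).
\]
Write $\cR=\cN_1v_1-\cN_2v_2=(\cR_V,\cR_B)$, so that $\cR_B=-\dv V$. Subtracting the equations for $j=1,2$ and using $D_jB_j=a_j-g$ and $D_jV_j=-a_j\zeta_j$, we find
\begin{align}
D_2\eta&=B-V\cdot\zeta_1,\label{eqeta}\\
D_2u+a_2\eta&=\tfrac12(B^2-|V|^2)-BV\cdot\zeta_1,\label{equ}\\
D_1W+a_2\zeta&=-V\cdot\nabla V_2-\zeta_1(V\cdot\nabla B_2)+B\,D_1\zeta_1,\label{eqW}\\
D_2\zeta-\cR_V-\zeta_1\cR_B&=-V\cdot\nabla\zeta_1-\zeta\dv V_2 .\label{eqzeta}
\end{align}
Note that $a_1-a_2$ has canceled in \eqref{eqW}. By the product rule (A2) of the Appendix, the right sides of \eqref{eqW} and \eqref{eqzeta} are $O(N_5)$ in $H^{s-1}(\cB_3)$ and $H^{s-\tdm}(\cB_3)$ respectively.

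\subsection{Contraction for the velocity and the Dirichlet--Neumann operator}
Let $\wt v=\wt v_1-\wt v_2$ and $\mathsf N=E_7+L$.

\begin{lemm}\label{velocity}
We have $\|\wt v\|_{H^{s-\mez}(S_5)}+N_5\les\mathsf N$.
\end{lemm}

\begin{proof}
Write $\wt v_2=(\wt V_2,\wt B_2)$ and introduce the good unknown
\[
\theta=\wt\phi_1-\wt\phi_2-\wt B_2\,\rho ,
\]
whose trace is $u$. From $d\wt\phi_j=\wt v_j\cdot(dx,d\rho_j)$ we obtain the exact identity
\begin{equation}\label{good}
\nabla^1\theta=\wt v-\rho\,\nabla^1\wt B_2 .
\end{equation}
Since $\dv_{x,z}(J_1\wt v)=-\dv_{x,z}((J_1-J_2)\wt v_2)$, it follows that
\[
\dv_{x,z}(A_1\nabla_{x,z}\theta)=\nabla_x\rho\cdot\partial_z\wt V_2-\partial_z\rho\,\dv_x\wt V_2-\dv_{x,z}\big(\rho A_1\nabla_{x,z}\wt B_2\big).
\]
By \eqref{rho} and \eqref{background}, the first two terms on the right are $O(E_7)$ in $H^{s-1}(S_6)$, and $\rho A_1\nabla_{x,z}\wt B_2$ is $O(E_7)$ in $H^{s-\mez}(S_6)$. The height $y=\min(\rho_1,\rho_2)$ lies between $\ue-\frac34h$ and $\ue$. Hence $|\theta|\les\Phi+|\rho|$ by \eqref{holder}, and $\|\theta\|_{L^2(S_6)}\les\mathsf N$.

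Lemma \ref{elliptic} with $\sigma=s-\mez$ gives $\|\theta\|_{H^{s+\mez}(S_5)}\les\mathsf N$. The bound for $\wt v$ now follows from \eqref{good}. The trace of $\wt v$ is $(V,B)$, and $\psi=u+B_2\eta$, so $N_5\les\mathsf N$.
\end{proof}

Fix $\chi\in C_0^\infty(\cB_2)$ equal to $1$ on $\cB_1$. Let $\lambda_1$ be the symbol of Theorem \ref{ABZ} associated with $\eta_1$. We write $O_\sigma$ for any function whose $H^\sigma(\xR^d)$ norm is $\les\mathsf N$.

\begin{lemm}\label{paralin}
We have $\chi(\cR_V+\zeta_1\cR_B)=T_{\lambda_1}(\chi W)+O_{s-\tdm}$.
\end{lemm}

\begin{proof}
Let $F=(V,B)$ and $F_0=(A_2-A_1)\nabla_{x,z}\wt v_2$; we argue componentwise. Then $\|F_0\|_{H^{s-1}(S_5)}\les\mathsf N$ and $\dv_{x,z}(A_1\nabla_{x,z}\wt v)=\dv_{x,z}F_0$. Put $\Theta_1=\cE_{\eta_1}(\chi F)$ and $\theta=\chi\wt v-\wt\Theta_1$.

The function $\theta$ has zero trace. Its $L^2(S_4)$ norm is $\les\mathsf N$, because $|\Theta_1|\le\|\chi F\|_{L^\infty}$. It solves the equation of Lemma \ref{elliptic} with the right side \eqref{cutoff}, in which $(\theta,F)$ is replaced by $(\wt v,F_0)$. That lemma with $\sigma=s-1$ and Lemma \ref{velocity} give $\|\theta\|_{H^s(S_3)}\les\mathsf N$. By \eqref{conormal},
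\[
\chi\cR-G(\eta_1)(\chi F)=e_z\cdot\big(A_1\nabla_{x,z}\theta-\wt vA_1\nabla_{x,z}\chi-\chi F_0\big)\big|_{z=0}.
\]
As $s-1>\mez$, this is $O(\mathsf N)$ in $H^{s-\tdm}(\cB_3)$ by the trace theorem. By Theorem \ref{ABZ} $(ii)$, so is $G(\eta_1)(\chi F)-T_{\lambda_1}(\chi F)$.

Take $\chi'\in C_0^\infty(\cB_3)$ equal to $1$ on $\cB_2$. Then $(1-\chi')T_{\lambda_1}(\chi F)=[T_{\lambda_1},\chi'](\chi F)=O_{s-\tdm}$ by (A1) and (A2). Therefore
\[
\chi\cR_V=T_{\lambda_1}(\chi V)+O_{s-\tdm},\qquad\chi\cR_B=T_{\lambda_1}(\chi B)+O_{s-\tdm}.
\]
Finally, $\chi\cR_B=-\chi\dv V=O_{s-2}$. Using \eqref{A4} and (A1), we get, modulo $O_{s-\tdm}$,
\[
\zeta_1\chi\cR_B\equiv T_{\zeta_1}(\chi\cR_B)\equiv T_{\zeta_1}T_{\lambda_1}(\chi B)\equiv T_{\lambda_1}T_{\zeta_1}(\chi B)\equiv T_{\lambda_1}(\zeta_1\chi B).\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{local}}
The first estimate is contained in Lemma \ref{velocity}. For the second, multiply \eqref{eqW} and \eqref{eqzeta} by $\chi$, and use Lemma \ref{paralin} and \eqref{A4}. This gives
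\begin{equation}\label{system}
\left\{
\begin{aligned}
(\partial_t+T_{V_1}\cdot\nabla)(\chi W)+T_{a_2}(\chi\zeta)&=O_{s-1},\\
(\partial_t+T_{V_2}\cdot\nabla)(\chi\zeta)-T_{\lambda_1}(\chi W)&=O_{s-\tdm},
\end{aligned}
\right.
\end{equation}
where $\chi W=O_{s-1}$ and $\chi\zeta=O_{s-\tdm}$. Set
\[
p=\sqrt{\lambda_1}\,|\xi|^{s-\tdm},\quad q=\sqrt{a_2}\,|\xi|^{s-\tdm},\quad\gamma=\sqrt{a_2\lambda_1},\qquad X=T_p(\chi W),\quad Y=T_q(\chi\zeta).
\]
The symbols $p,q,\gamma$ are elliptic, $C^{1/2}$ in $x$, and of orders $s-1$, $s-\tdm$, $\mez$. They satisfy $pa_2=\gamma q$ and $q\lambda_1=\gamma p$. Since $D_1\zeta_1$ and $D_2a_2$ are bounded, (A3) applies to the pairs $(p,V_1)$ and $(q,V_2)$. With (A1) we obtain
\[
(\partial_t+T_{V_1}\cdot\nabla)X+T_\gamma Y=O_0,\qquad(\partial_t+T_{V_2}\cdot\nabla)Y-T_\gamma X=O_0 .
\]
As $U_j\in L^\infty\cH^s_{ul}$, we have $X,Y\in L^\infty H^{1/2}$ and $\partial_tX,\partial_tY\in L^\infty H^{-1/2}$, so we may pair these equations with $X$ and $Y$. The operators $T_{V_j}\cdot\nabla+(T_{V_j}\cdot\nabla)^*$ and $T_\gamma-T_\gamma^*$ are bounded on $L^2$. Hence $\frac d{dt}\|(X,Y)\|_{L^2}^2\les\mathsf N\|(X,Y)\|_{L^2}$.

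The low norms are estimated directly. Equations \eqref{system}, \eqref{eqeta} and \eqref{equ} give
\[
\|\partial_t(\chi W,\chi\zeta)\|_{H^{-1}}+\|\partial_t(\eta,u)\|_{L^2(\cB_1)}\les\mathsf N .
\]
So the quantity
\[
\mathsf E=\|(X,Y)\|_{L^2}+\|(\chi W,\chi\zeta)\|_{H^{-1}}+\|(\eta,u)\|_{L^2(\cB_1)}
\]
satisfies $\mathsf E(t)\le\mathsf E(0)+C\int_0^t\mathsf N$. Applying $T_{1/p}$ to $X$ and $T_{1/q}$ to $Y$, then (A1) and interpolation, we get $\|\chi W\|_{H^{s-1}}+\|\chi\zeta\|_{H^{s-\tdm}}\les\mathsf E$. In view of \eqref{W}, it follows that $E_1\les\mathsf E\les E_7$. This completes the proof.\qed

\section{Proof of the main results}\label{s:proofs}

\subsection{A weighted estimate in $L^p$}

\begin{prop}\label{Lp}
Let $2\le p\le\infty$ and $\Lambda=\Lambda_p(w)<\infty$. Then for $0\le t\le T$,
\[
\|wN_1(t)\|_{L^p}\le C\Lambda^3e^{C\sqrt\Lambda\,t}\|wE_1(0)\|_{L^p}.
\]
\end{prop}

\begin{proof}
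We may assume that $e_0=\|wE_1(0)\|_{L^p}$ is finite. Let $\cS f(x)=\sum_kf(x+k)$, where $k$ runs over a finite set such that the balls $\cB_{1/2}(k)$ cover $\overline{\cB_7}$. Then $E_7\les\cS E_1$. Put $\mu(t,x)=\|u(t)\|_{L^\infty(\cB_1(x))}$. By Lemma \ref{compare}, \eqref{trace} and Sobolev embedding,
\begin{equation}\label{Lm}
L(t,x)\les\|\cM_tm\|_{L^2(\cB_7(x))},\qquad m\les\cS E_1,\qquad m\les\cS(\mu+N_1^2).
\end{equation}
The operators $\cS$, $\cM_t$ and $f\mapsto\|f\|_{L^2(\cB_7(\cdot))}$ are monotone and subadditive on bounded nonnegative functions. They are bounded on $L^\infty$. For the norm $\|w\cdot\|_{L^p}$ their bounds are $C$, $\Lambda$ and $C$ respectively, because $p\ge2$.

\emph{Step 1.} We first prove the cruder estimate
\begin{equation}\label{crude}
\|wE_1(t)\|_{L^p}\le Ce^{C\Lambda t}e_0,\qquad\|wN_1(t)\|_{L^p}\les\Lambda\|wE_1(t)\|_{L^p}.
\end{equation}
To work with finite quantities, use the norms
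\[
\|f\|_n=\inf_{\delta\ge0}\big\{\|w(|f|-\delta)_+\|_{L^p}+n\delta\big\}.
\]
They are at most $n\|f\|_{L^\infty}$, and they increase to $\|wf\|_{L^p}$ as $n\to\infty$. Writing $f\le(f-\delta)_++\delta$, we see that the three operators above have the same bounds for $\|\cdot\|_n$. So $\|L\|_n\les\Lambda\|E_1\|_n$ by \eqref{Lm}. Proposition \ref{local} gives
\[
\|E_1(t)\|_n\les e_0+\Lambda\int_0^t\|E_1\|_n\,d\tau,\qquad\|N_1\|_n\les\Lambda\|E_1\|_n .
\]
Apply Gronwall's lemma and let $n\to\infty$ to obtain \eqref{crude}.

\emph{Step 2.} By Lemma \ref{Lambda} $(i)$, Step 1 applies to $(\sqrt w,2p,\sqrt\Lambda)$ in place of $(w,p,\Lambda)$. Since $E_1(0)\les1$, this bounds the quadratic terms:
\[
Q(t):=\|wN_1(t)^2\|_{L^p}=\|\sqrt wN_1(t)\|_{L^{2p}}^2\les\Lambda e^{C\sqrt\Lambda\,t}e_0 .
\]

\emph{Step 3.} Let $e(t)=\|wE_1(t)\|_{L^p}$ and $\nu(t)=\|w\mu(t)\|_{L^p}\les e(t)$. They are locally bounded by Step 1. Proposition \ref{local} and the last inequality in \eqref{Lm} give
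\[
e(t)\les e_0+\int_0^t(e+\Lambda\nu+\Lambda Q)\,d\tau .
\]
Since $H^s\subset W^{1,\infty}$, equation \eqref{equ} shows that $|\partial_tu|\les E_1(t,x)+N_1(t,x)^2$ on $\cB_1(x)$. Hence
\[
\nu(t)\les e_0+\int_0^t(e+Q)\,d\tau ,
\]
with no factor $\Lambda$. Thus $y=e+\sqrt\Lambda\,\nu$ satisfies
\[
y(t)\les\Lambda^{\tdm}e^{C\sqrt\Lambda\,t}e_0+\sqrt\Lambda\int_0^ty\,d\tau .
\]
Gronwall's lemma and the second estimate in \eqref{crude} finish the proof.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
\emph{Sufficiency.} Condition \eqref{criterion} is preserved when $h$ decreases, so we may assume that $U_1$ and $U_2$ have the same parameters $h,c,M$. The system is invariant under time translations and under the reversal $(t,\psi)\mapsto(-t,-\psi)$. Then \eqref{contraction} follows from Lemma \ref{Lambda} $(ii)$, Proposition \ref{Lp} with $p=\infty$, and $E_1\les N_1$. In particular, constant weights are admissible.

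\emph{Necessity.} Let $w$ be admissible at $U_2$. Constants may now depend on $w$ and $T$, but not on the parameters $t,n,\delta$ below. Fix $t\in[0,T]$. Reversing time if necessary, we assume $t\ge T/2$. Let $t_0=t-\tau$, where $\tau\le T/2$ is a small constant to be chosen. For $n\ge1$ set
\[
m=\vartheta*\min(1/w,n).
\]
This function is comparable to $\min(1/w,n)$, and $|\partial^\alpha m|\le C_\alpha m$ for all $\alpha$. We take $\delta>0$ with $n\delta$ small.

\emph{Step 1: a perturbed solution.} At time $t_0$ we remove a thin layer of fluid and keep the same potential:
\[
(\eta_1,\psi_1,V_1,B_1)(t_0,x)=(\rho_2,\wt\phi_2,\wt v_2)(t_0,x,-\delta m(x)).
\]
Then $\eta\le-\mez\delta m$, and $\phi_1(t_0)$ is the restriction of $\phi_2(t_0)$. For $0\le\theta\le1$ the graphs $z=-\theta\delta m(x)$ are uniformly smooth. By \eqref{rho}, \eqref{background} and the trace theorem, $U_1(t_0)$ is bounded in $\cH^s_{ul}$. For any function $f(x,z)$,
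\[
f(x,-\delta m)-f(x,0)=-\delta m\int_0^1\partial_zf(x,-\theta\delta m)\,d\theta ,
\]
so the trace theorem also gives $N_1(t_0,x)\les\delta m(x)$.

Let us check the Taylor condition. By \eqref{pressure}, $P_1-P_2$ is a solution in $\Omega_{\eta_1}$. Its trace is $-P_2|_{y=\eta_1}=O(n\delta)$, so $|P_1-P_2|\les n\delta$ by Lemma \ref{agmon} $(i)$. By \eqref{holder}, both pressures are bounded in $C^{1+\gamma}$ near the surface. Interpolation shows that $a_1(t_0)\ge c/2$ for $n\delta$ small.

For $\tau$ small, Theorem \ref{ABZ} now provides a solution $U_1\in\cP_{[t_0,t]}(h/4,c/4,M')$ with $M'\les1$. Applying \eqref{contraction} with the weights $w$ and $1$, we get
\begin{equation}\label{Nm}
N_1(t',x)\les\delta\min(1/w(x),n)\les\delta m(x),\qquad t_0\le t'\le t .
\end{equation}

\emph{Step 2: the potential becomes positive.} Follow the trajectory of $V_2$ which reaches $x$ at time $t$. For $\tau$ small, $m$ stays between $\mez m(x)$ and $2m(x)$ along it. By \eqref{eqeta} and \eqref{Nm}, $|D_2\eta|\les\delta m$. So we can fix $\tau$ such that $\eta\le-\frac18\delta m(x)$ along the whole trajectory. In particular $\ue(t)=\eta_1(t)$.

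Since $\phi(t_0)=0$, \eqref{trace} gives $u(t_0)=O(\delta^2m^2)$. By \eqref{equ}, $D_2u=-a_2\eta+O(\delta^2m^2)$. Hence $u(t)\ge\frac{c\tau}8\delta m-C\delta^2m^2$. Using \eqref{trace}, \eqref{holder} and \eqref{Nm}, we obtain at time $t$, for $n\delta$ small,
\begin{equation}\label{positive}
\phi\ge\frac{c\tau}{16}\delta m\quad\text{and}\quad\phi+|\nabla_{x,y}\phi|\les\delta m\qquad\text{on }\{y=\eta_1\}.
\end{equation}

\emph{Step 3: conclusion.} By \eqref{holder} and \eqref{Nm}, $\cE_{\eta_2}m\le m+Cn^2\delta$ on $\{y=\eta_1\}$. The maximum principle and \eqref{positive} give
\[
\phi\ge0\quad\text{and}\quad\phi\ge\frac{c\tau}{16}\delta\,\big(\cE_{\eta_2}m-Cn^2\delta\big)\qquad\text{in }\Omega_{\eta_1(t)}.
\]
For $n\delta$ small we have $\eta_1-\eta_*\ge\frac78h$. So Lemma \ref{hopf} and \eqref{positive} give $\phi(x,y)\les\delta m(x)$ for $\eta_1-\frac h2\le y<\eta_1$. Divide by $\delta$ and let $\delta\to0$. We find that $\cE_{\eta_2(t)}m\les m\les1/w$ for $\eta_2-\frac h2<y<\eta_2$. Letting $n\to\infty$ yields \eqref{criterion}.\qed

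\subsection{Proof of Theorem \ref{expo}}
Let $H=\sup(\eta_2-\eta_*)\les1$ and $x_0\in\xR^d$. The weight $w'=we^{-\frac{\eps\pi}{4H}|x-x_0|}$ satisfies \eqref{gap} with $\eps/2$ in place of $\eps$. So $\Lambda_2(w')\les1/\eps$ by Lemma \ref{Lambda} $(iii)$. Since $N_1(t,x_0)\les\cS N_1(t,x)$ for $|x-x_0|<1$, we have $w(x_0)N_1(t,x_0)\les\|w'N_1(t)\|_{L^2}$. Also $\|w'E_1(0)\|_{L^2}\les\eps^{-d/2}\|wE_1(0)\|_{L^\infty}$. Proposition \ref{Lp} with $p=2$ therefore gives
\begin{equation}\label{strong}
\|(U_1-U_2)(t)\|_w\le C\eps^{-3-\frac d2}e^{Ct/\sqrt\eps}\|wE_1(0)\|_{L^\infty}.
\end{equation}
As $E_1\les N_1$, the theorem follows.\qed

\subsection{Proof of Corollary \ref{coro}}
$(i)$ The weight $\inf_{x'}w(x')e^{\varrho|x-x'|}$ is comparable to $w$, and its logarithm is $\varrho$-Lipschitz. Theorem \ref{expo} and time reversal show that $w$ is admissible.

For the second assertion we may take $t'=0\le t$, and we let the constants depend on $C_0,\varrho,H,T$. Let $N^\flat$ be the analogue of $N_1$ with $\nabla\psi\in H^{s-\tdm}$ in place of $\psi$, and $n_0=\|wN^\flat(0)\|_{L^\infty}$. Fix $x_0$ and subtract the bounded constant $u(0,x_0)$ from $\psi_1$. This gives another solution and does not change $N^\flat$. By \eqref{W}, $\|\nabla u\|_{H^{s-1}(\cB_1(x))}\les N^\flat(x)$. Integrating $\nabla u$ along the segment $[x_0,x]$, we obtain
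\[
E_1(0,x)\les\langle x-x_0\rangle e^{\varrho|x-x_0|}\,\frac{n_0}{w(x_0)} .
\]
Now \eqref{strong}, with the weight $e^{-\varrho'|x-x_0|}$ and $\varrho<\varrho'<\frac\pi{2H}$, gives $w(x_0)N^\flat(t,x_0)\les n_0$.

$(ii)$ Sufficiency follows from $(i)$. Conversely, $\cE_0f(\cdot,-\frac h4)=\mathsf k*f$, where $\mathsf k\ge0$ is even and has Fourier transform $\cosh((H-\frac h4)|\xi|)/\cosh(H|\xi|)$. By analytic continuation,
\[
\int\mathsf k(x)\cosh(\kappa x_1)\,dx=\frac{\cos(\kappa(H-\frac h4))}{\cos(\kappa H)},\qquad0\le\kappa<\frac\pi{2H}.
\]
The integral increases with $\kappa$, so it is infinite for $\kappa\ge\frac\pi{2H}$. If $e^{\varrho\langle x\rangle}$ is admissible, \eqref{criterion} gives $\int\mathsf k(x')e^{\varrho(\langle x\rangle-\langle x-x'\rangle)}dx'\le\Lambda$ for all $x$. Let $x\to\infty$ along the first axis. By Fatou's lemma, $\int\mathsf k(x')\cosh(\varrho x_1')\,dx'\le\Lambda$, whence $|\varrho|<\frac\pi{2H}$.\qed

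\subsection{Proof of Theorem \ref{tails}}\label{s:lower}
Put $\kappa_0=\frac\pi{2H}$.

$(i)$ We have $E_1(0,x)=0$ for $|x-x_0|\le R$. Apply \eqref{strong} with
\[
w=e^{-(1-\eps)\kappa_0|x-x_0|},\qquad\eps=\min\Big\{\mez,\Big(\frac tR\Big)^{\frac23}+\frac1R\Big\}.
\]
It suffices to note that $\eps^{-1}\le2R$, $\eps R\le t^{2/3}R^{1/3}+1$ and $t\eps^{-1/2}\le2t+t^{2/3}R^{1/3}$.

$(ii)$ Here $U_1=U$ and $U_2=0$, and constants may depend on $U$ and $T$. Since $E_1(0)$ has compact support, \eqref{strong} and $\partial_t\eta=B-V\cdot\nabla\eta$ give, for each $\kappa'<\kappa_0$,
\begin{equation}\label{decay}
|\psi|+|\nabla\psi|+|B|+|V|+|\partial_t\eta|\le C_{\kappa'}e^{-\kappa'|x|},\qquad|\eta|\le C_{\kappa'}te^{-\kappa'|x|}.
\end{equation}
Let $\frac{\kappa_0}2<\kappa<\kappa''<\kappa_0$. Lemma \ref{agmon} $(ii)$ applies to $\beta=\eta(t)$ and $w=e^{\kappa''(|x|-R_1)_+}$ for $R_1$ large. It shows that $e^{\kappa|x|}(|\phi|+|\nabla_{x,y}\phi|)$ is integrable on $\Omega_{\eta(t)}$. We may therefore apply Green's formula to $\phi$ and to the harmonic function $\Theta=e^{\kappa x_1}\cos\kappa(y+H)$, which satisfies the Neumann condition on the bottom. On the surface,
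\[
\partial_y\Theta-\nabla\eta\cdot\nabla_x\Theta=-\partial_{x_1}\big(e^{\kappa x_1}\sin\kappa(\eta+H)\big),
\]
so we get
\[
\int e^{\kappa x_1}\cos\kappa(\eta+H)\,\partial_t\eta\,dx=\int e^{\kappa x_1}\sin\kappa(\eta+H)\,\partial_{x_1}\psi\,dx .
\]
Introduce
\[
I=\int e^{\kappa x_1}\eta\,dx,\quad J=\int e^{\kappa x_1}\psi\,dx,\quad S=\int e^{\kappa x_1}\frac{\sin\kappa(\eta+H)-\sin\kappa H}\kappa\,dx .
\]
The last identity and the second equation of \eqref{ww} give
\[
S=\cos(\kappa H)I+r_0,\qquad S'=-\kappa\sin(\kappa H)J+r_1,\qquad J'=-gI+r_2 .
\]
The remainders $r_0,r_1,r_2$ are bounded by the integrals against $Ce^{\kappa x_1}$ of $\eta^2$, $|\eta||\nabla\psi|$ and $|V|^2+B^2$ respectively. By \eqref{decay} with $\kappa'=\frac34\kappa_0$, we have $|r_0|\les t^2$, $|r_1|\les t$ and $|r_2|\les1$, \emph{uniformly in $\kappa$}.

Let $\omega=\sqrt{g\kappa\tan(\kappa H)}$, $k=\omega/(\kappa\sin\kappa H)\les\omega$ and $Y=J-kS$. Then
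\[
Y'=\omega Y+\omega kr_0-kr_1+r_2=\omega Y+O(1+\omega^2t^2).
\]
Since $S(0)=0$, it follows that $e^{-\omega t}Y(t)=J(0)+O(1/\omega)$. As $\kappa\to\kappa_0$, we have $\omega\to\infty$ and $J(0)\to\int e^{\kappa_0x_1}\psi_0>0$. Hence, for $\kappa=\kappa_0-\eps$ with $\eps$ small,
\begin{equation}\label{growth}
e^{\omega t}\les\omega\int e^{\kappa|x|}\big(|\eta(t,x)|+|\psi(t,x)|\big)\,dx .
\end{equation}

Fix $t>0$ and let $b>0$ be larger than the upper limit in the theorem. Then $|\eta|+|\psi|\le C_be^{-\kappa_0|x|+b|x|^{1/3}}$ at time $t$. For $0<\theta<1$,
\[
\sup_{r>0}\big(br^{1/3}-\theta\eps r\big)=2(b/3)^{3/2}(\theta\eps)^{-1/2}.
\]
So the integral in \eqref{growth} is at most $C_{b,\theta}\,\eps^{-d}\exp\big(2(b/3)^{3/2}(\theta\eps)^{-1/2}\big)$. On the other hand, $\omega\sqrt\eps\to\sqrt{g\kappa_0/H}$ as $\eps\to0$. Letting $\eps\to0$ and then $\theta\to1$ gives $t^2g\kappa_0/H\le4(b/3)^3$, that is, $b\ge3(\pi gt^2/(8H^2))^{1/3}$.\qed

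\appendix
\section{Paradifferential calculus}

We only need the unweighted calculus on $\xR^d$, as presented in \cite[Section 2]{ABZ1}. For $0\le\nu\le1$, let $\Gamma^k_\nu$ be the class of symbols $p(x,\xi)$, smooth in $\xi\ne0$, such that $\|\partial_\xi^\alpha p(\cdot,\xi)\|_{W^{\nu,\infty}}\le C_\alpha\langle\xi\rangle^{k-|\alpha|}$ for $|\xi|\ge\mez$. An operator has order $k$ if it maps $H^\mu$ to $H^{\mu-k}$ for all $\mu$. The following facts are proved or recalled in that reference, with bounds depending on finitely many seminorms.

\smallskip
\noindent(A1) If $p\in\Gamma^k_\nu$ and $q\in\Gamma^{k'}_\nu$, then $T_p$, $T_pT_q-T_{pq}$ and $T_p^*-T_{\bar p}$ have orders $k$, $k+k'-\nu$ and $k-\nu$ respectively. The operator $\mathrm{Id}-T_1$ is smoothing.

\smallskip
\noindent(A2) If $r+\mu>0$, $\sigma\le r$ and $\sigma<r+\mu-\frac d2$, then $\|bf-T_bf\|_{H^\sigma}\les\|b\|_{H^r}\|f\|_{H^\mu}$. If moreover $\sigma\le\mu$, the same bound holds for $\|bf\|_{H^\sigma}$.

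\smallskip
\noindent(A3) Let $V$ be continuous in time with values in $C^{1+\gamma}$, $\gamma>0$. Let $p(t,x,\xi)$ be homogeneous of degree $k$ in $\xi$, with $p$ and $\partial_tp+V\cdot\nabla p$ bounded in $\Gamma^k_0$. Then
\[
\big\|[T_p,\partial_t+T_V\cdot\nabla]f(t)\big\|_{L^2}\les\|f(t)\|_{H^k}.
\]

We also use the following version of (A2) for coefficients which do not decay.

\begin{lemm}
Let $\nu\in\{\mez,1\}$ and $1-s-\nu<\mu\le s-1$. If $b\in H^{s-1+\nu}_{ul}$ and $f\in H^\mu$ is supported in $\cB_2$, then
\begin{equation}\label{A4}
\|bf-T_bf\|_{H^{\mu+\nu}}\les\|b\|_{H^{s-1+\nu}_{ul}}\|f\|_{H^\mu}.
\end{equation}
\end{lemm}

\begin{proof}
Take $\chi_1,\chi_2\in C_0^\infty(\cB_3)$ with $\chi_1=1$ on $\cB_2$ and $\chi_2=1$ on the support of $\chi_1$. Put $b'=(1-\chi_2)b$, which belongs to $W^{\nu,\infty}$. Then
\[
bf-T_bf=(\chi_2b-T_{\chi_2b})f-T_{b'}T_{\chi_1}f-T_{b'}(\chi_1-T_{\chi_1})f .
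\]
The first term is bounded by (A2), since $s-1>\frac d2$. The operator $T_{b'}T_{\chi_1}$ has order $-\nu$ by (A1), since $b'\chi_1=0$. Finally, $\chi_1-T_{\chi_1}$ is smoothing by (A2).
\end{proof}

\end{document}
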